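\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\F{{\mathcal{F}}}
\def\one{{\mathbf{1}}}
\def\Ht{{\widetilde{H}}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Projective dimensions and free resolutions of all graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

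\begin{abstract}
We determine the projective dimension of the logarithmic derivation module of
every graphic arrangement, over every field, by a Hochster-type formula. This
extends the known characterizations of projective dimension zero and one to all
values. We also construct an explicit free resolution which computes all graded
Betti numbers. As applications we classify the SPOG graphic arrangements, and
show that from projective dimension two on, the answer depends on the
characteristic of the field.
\end{abstract}

\section{Introduction}

Fix a field $\K$ and put $S:=\K[x_1,\ldots,x_\ell]$. A finite set $\A$ of linear
hyperplanes $H=\ker\alpha_H$ in $\K^\ell$ has the \textbf{logarithmic derivation
module}
$$
D(\A):=\Big\{\theta=\sum_{i=1}^\ell f_i\partial_{x_i}\ \Big|\ f_i\in S,\
\theta(\alpha_H)\in S\alpha_H \text{ for all } H\in\A\Big\},
$$
graded by the degree of the $f_i$. We write $\pd\A$ for its projective dimension
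over $S$, and call $\A$ \textbf{free} when $\pd\A=0$.

A basic aim of the theory is to read the structure of $D(\A)$ from the
combinatorics of $\A$. For freeness this is Terao's conjecture, which is open in
characteristic zero and was recently disproved over $\mathbb{F}_{121}$ in
\cite{Ts}. The minimal free resolution is not combinatorial in general, see
\cite{Z,AAS}. Addition and restriction theorems for non-free arrangements were
developed by Abe in \cite{A1,A2,A3}. The following class plays the main role in
\cite{A1,A3}.

\begin{define}[\cite{A1}]
An arrangement $\A$ is \textbf{SPOG} (strictly plus-one generated) if $D(\A)$ has
a minimal free resolution
$$
0\rightarrow S[-d-1]\rightarrow S[-d]\oplus\bigoplus_{i=1}^\ell S[-d_i]
\rightarrow D(\A)\rightarrow 0
$$
in which the component $S[-d-1]\rightarrow S[-d]$ is not zero.
\label{SPOGdef}
\end{define}

The standard test case is the following. A simple graph $G$ on
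$V=\{1,\ldots,\ell\}$ defines the \textbf{graphic arrangement} $\A_G$, whose
hyperplanes are $x_i=x_j$ for the edges $ij$. We say that $G$ is
\textbf{chordal} if it has no induced cycle of length at least four, and
\textbf{weakly chordal} if neither $G$ nor its complement has an induced cycle of
length at least five.

\begin{theorem}
(1) {\rm (Stanley \cite{St}, see also \cite{ER})}\ $\pd\A_G=0$ if and only if $G$
is chordal.

(2) {\rm (Abe, K\"uhne, M\"ucksch and M\"uhlherr \cite{AKMM})}\ $\pd\A_G\le1$ if
and only if $G$ is weakly chordal.
\label{known}
\end{theorem}

For larger projective dimensions there are bounds due to Kung and Schenck
\cite{KS} and DiPasquale \cite{D}, and M\"uhlherr \cite{Mu} described generators
of $D(\A_G)$ by separators of $G$. Theorem \ref{known} leaves the following
problem open.

\begin{problem}
Determine $\pd\A_G$ for every graph $G$. More generally, determine the graded
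Betti numbers of $D(\A_G)$, and decide when $\A_G$ is SPOG.
\label{problem1}
\end{problem}

In this article we solve Problem \ref{problem1}. We do not settle Terao's
conjecture. For graphic arrangements over a fixed field the combinatorial
dependence itself is clear, and the problem is to compute it.

We write $G[W]$ for the subgraph induced on $W\subset V$, and call a non-empty
set $W$ connected or disconnected according as $G[W]$ is. All homology has
coefficients in $\K$, and $\Ht_{-1}(\{\emptyset\})=\K$.

\begin{define}
The \textbf{disconnection complex} $\Sigma(G)$ is the simplicial complex
consisting of $\emptyset$ and all subsets of the disconnected vertex sets of $G$.
\end{define}

Thus the facets of $\Sigma(G)$ are the complements of the inclusion-minimal
vertex cuts, and $\Sigma(G)=\{\emptyset\}$ if $G$ is complete. Our first main
result is as follows.

\begin{theorem}
For every graph $G$ and every field $\K$,
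$$
\pd\A_G=\max\{j\mid \Ht_{j-1}(\Sigma(G[W]))\neq0 \text{ for some }
\emptyset\neq W\subset V\}.
$$
More precisely, for every $j\ge0$,
$$
\Hilb(\Ext^j_S(D(\A_G),S);s)=\sum_{\emptyset\neq W\subset V}
\dim\Ht_{j-1}(\Sigma(G[W]))\,\frac{s^{1-|W|}}{(1-s)^{\ell-|W|+1}}.
$$
\label{main}
\end{theorem}

Theorem \ref{main} is an analogue of Hochster's formula \cite{Ho}, although
$D(\A_G)$ has no evident multigrading. One appears after adjoining a variable $t$
which acts by $t\cdot\sum f_i\partial_{x_i}:=\sum x_if_i\partial_{x_i}$. Put
$$
y_i:=t-x_i,\qquad R:=\K[y_1,\ldots,y_\ell],\qquad T:=S[t]=R[t].
$$
We will see that $D(\A_G)=M_G\otimes_RT$ for a $\Z^V$-graded $R$-module $M_G$.
For $U\subset V$, let $\beta_{i,U}$ be the dimension of $\Tor_i^R(M_G,\K)$ in the
degree $\one_U$, the indicator vector of $U$.

To state the Betti numbers, let $N(C)$ denote the set of vertices outside
$C\subset V$ having a neighbor in $C$. A component $C$ of $G-U:=G[V\setminus U]$
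is \textbf{full} if $N(C)=U$, and $f(U)$ is the number of full components. The
\textbf{torso} $G_U$ is obtained from $G[U]$ by making $N(C)$ a clique for every
component $C$ of $G-U$.

Finally, let $P^{\le j}$ be the finite complex of vector spaces with one basis
element $[C,Y]$, in homological degree $|Y|$, for each connected set $C$ and each
$Y\subset C$ with $|N(C)|+|Y|\le j$. Its differential is
\begin{equation}
[C,Y]\mapsto\sum_{k\in Y}\epsilon(k,Y)\Big([C,Y\setminus k]-
\sum_{C'}[C',Y\setminus k]\Big).
\label{dP}
\end{equation}
Here $\epsilon(k,Y):=(-1)^{|\{m\in Y\mid m<k\}|}$, and $C'$ runs through the
components of $G[C\setminus k]$ containing $Y\setminus k$.

\begin{theorem}
(1) All Betti numbers of $M_G$ lie in the degrees $\one_U$. The number
$\beta_{0,\emptyset}$ counts the components of $G$, and $\beta_{i,\emptyset}=0$
for $i>0$. For $U\neq\emptyset$,
$$
\beta_{i,U}=\begin{cases}
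\dim\Ht_{i-2}(\Sigma(G_U))&\text{if } f(U)=0,\\
f(U)-1&\text{if } f(U)\ge1 \text{ and } i=0,\\
0&\text{otherwise.}
\end{cases}
$$

(2) The graded Betti numbers of $D(\A_G)$ over $S$ are given by
$$
\Tor_i^S(D(\A_G),\K)_j\simeq H_i(P^{\le j}).
$$
\label{betti}
\end{theorem}

So over $T$, the generators of positive degree correspond to the minimal
separators of $G$, that is, the sets with $f(U)\ge2$. The relations correspond to
the sets with $f(U)=0$ and complete torso. These are exactly the potential
maximal cliques of Bouchitt\'e and Todinca \cite{BT}.

One may hope for a short list of forbidden subgraphs as in Theorem \ref{known}.
The next result shows that homology cannot be avoided. For a simplicial complex
$\Gamma$, let $G_\Gamma$ be the graph on the vertices and the facets of $\Gamma$
in which all pairs are adjacent, except for a vertex and a facet containing it.

\begin{theorem}
Let $\Gamma$ be a pure complex of dimension $k\ge1$ in which every
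$(k-1)$-dimensional face lies in at least two facets. Then
$\pd\A_{G_\Gamma}=k+1$ if $\Ht_k(\Gamma)\neq0$, and $\pd\A_{G_\Gamma}=k$
otherwise. In particular:
\begin{itemize}
\item[(1)] For every $k\ge2$ and every prime $p$, there is a graph $G$ with
$\pd\A_G=k+1$ in characteristic $p$ and $\pd\A_G=k$ in all other characteristics.
\item[(2)] If $\Gamma$ triangulates a closed connected orientable $k$-manifold,
then $G_\Gamma$ is a minimal forbidden induced subgraph for the property
$\pd\A_G\le k$.
\end{itemize}
\label{field}
\end{theorem}

Now return to projective dimension one. Two non-edges $e,e'$ of $G$
\textbf{cross} if $e\cup e'$ induces a $4$-cycle. We say that $G$ has
\textbf{product type} $(\mathcal P,\mathcal Q)$ if $\mathcal P$ and $\mathcal Q$
are disjoint non-empty sets of non-edges, and the crossing pairs are exactly the
pairs $\{e,e'\}$ with $e\in\mathcal P$, $e'\in\mathcal Q$. A set of non-edges is
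a \textbf{star} if its members have a common vertex.

\begin{theorem}
For a graph $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $\A_G$ is SPOG.
\item[(2)] $G$ has no induced cycle of length at least five, and it has a product
type $(\mathcal P,\mathcal Q)$ such that one of $\mathcal P,\mathcal Q$ has only
one element, or both are stars.
\end{itemize}
\label{SPOG}
\end{theorem}

Let us mention the sources of our methods. The description of $D(\A_G)$ as
splines on $G$ is used in \cite{D}, and our generators are the separator-based
derivations of \cite{Mu}. Abe and Murai \cite{AM} brought squarefree monomial
ideals into the subject, by relating the logarithmic $1$-forms of $\A_G$ to the
cover ideal of the complement of $G$. The module $M_G$ is squarefree in the sense
of Yanagawa \cite{Y}, and our passage from $\Tor$ to $\Ext$ follows that theory.
A chain complex of connected dominating sets also occurs in the
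\"uberhomology of graphs \cite{CCC}.

This article is arranged as follows. In \S2 we introduce $M_G$ and collect some
facts on graphs. In \S3 we construct a free resolution. In \S4 we prove Theorems
\ref{main}, \ref{betti} and \ref{field}, and give examples. In \S5 we study
projective dimension one and prove Theorem \ref{SPOG}.

\section{Preliminaries}

A vertex set $Y$ is \textbf{dominating} if every vertex outside $Y$ has a
neighbor in $Y$. Let $\kappa(G)$ be the number of components of the complement of
$G$ having at least two vertices.

\begin{lemma}
(1) The non-faces of $\Sigma(G)$ are the connected dominating sets of $G$.

(2) $\dim\Ht_0(\Sigma(G))=\max\{\kappa(G)-1,0\}$.
\label{sigma}
\end{lemma}

\noindent\textbf{Proof}.
(1) Every superset of a connected dominating set is connected, so such a set is
not a face. A disconnected set is a face. If $Y$ is connected and some
$v\notin Y$ has no neighbor in $Y$, then $Y\cup\{v\}$ is disconnected, so $Y$ is
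a face.

(2) Every non-edge is a face. Every disconnected set has at least two vertices
and is connected in the complement of $G$. Hence the components of $\Sigma(G)$
correspond to those counted by $\kappa(G)$.\owari
\medskip

A \textbf{two-pair} is a pair of non-adjacent vertices such that every induced
path joining them has length two. The following is used only in \S5.

\begin{theorem}[\cite{HHM}, \cite{SS}]
A weakly chordal graph which is not complete has a two-pair. Adding the edge
joining a two-pair to a weakly chordal graph gives a weakly chordal graph.
\label{twopair}
\end{theorem}

Now give $y_i$ the degree $\one_{\{i\}}\in\Z^V$, and define $M=M_G$ by the exact
sequence
\begin{equation}
0\rightarrow M_G\rightarrow\bigoplus_{i\in V}R/(y_i)\rightarrow
\bigoplus_{ij\text{ an edge},\ i<j}R/(y_i,y_j),
\label{defM}
\end{equation}
where the last map is $(f_i)\mapsto(f_i-f_j)$. For $C\subset V$, let $u_C$ be the
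element of the middle term whose $i$-th entry is $1$ for $i\in C$ and $0$
otherwise. We write $y^W:=\prod_{i\in W}y_i$.

\begin{prop}
(1) $D(\A_G)\simeq M\otimes_RT$ as graded $T$-modules.

(2) The elements $y^au_C$, where $a\in\Z_{\ge0}^V$ and $C$ is a component of
$G-\supp a$, form a $\K$-basis of $M$.

(3) For every $j\ge0$, there is an isomorphism of graded $S$-modules
$$
\Ext^j_S(D(\A_G),S)\simeq(\Ext^{j+1}_R(M,R)\otimes_RT)[-1].
$$
\label{M}
\end{prop}

\noindent\textbf{Proof}.
(1) Tensor (\ref{defM}) with the flat $R$-algebra $T$. The substitution
$t\mapsto x_i$ identifies $T/(y_i)$ with $S$, and $T/(y_i,y_j)$ with
$S/(x_i-x_j)$. So $M\otimes_RT$ consists of the $(f_i)\in S^V$ with
$f_i-f_j\in S(x_i-x_j)$ for all edges $ij$. This is $D(\A_G)$.

(2) In degree $a$, the middle term of (\ref{defM}) is the space of $\K$-valued
functions on $V\setminus\supp a$. The last map takes their differences along the
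edges of $G-\supp a$.

(3) The polynomial $y^V$ is monic in $t$ and annihilates $D:=D(\A_G)$. So the
local cohomology of $D$ at the maximal graded ideal is the same over $S$ and over
$T$. By graded local duality \cite[Theorem 3.6.19]{BH} over both rings,
$$
\Ext^j_S(D,S[-\ell])\simeq\Ext^{j+1}_T(D,T[-\ell-1]).
$$
Now use (1) and the flatness of $T$ over $R$.\owari

\section{A free resolution by connected sets}

For a connected set $C$, put $g_C:=y^{N(C)}u_C\in M$. As a derivation,
$$
g_C=\sum_{i\in C}\ \prod_{j\in N(C)}(x_i-x_j)\,\partial_{x_i}.
$$
Let $k\in C$. Every component $C'$ of $G[C\setminus k]$ satisfies
$k\in N(C')\subset N(C)\cup\{k\}$. Since $y_ku_C=y_ku_{C\setminus k}$, we obtain
\begin{equation}
y_kg_C=\sum_{C'}y^{N(C)\setminus N(C')}g_{C'},
\label{rel}
\end{equation}
the sum being over all these components.

Let $F_i$ be the free $R$-module with basis $[C,Y]$, where $C$ is connected,
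$Y\subset C$ and $|Y|=i$. Give $[C,Y]$ the degree $\one_{N(C)\cup Y}$, and define
\begin{equation}
\partial[C,Y]:=\sum_{k\in Y}\epsilon(k,Y)\Big(y_k[C,Y\setminus k]-
\sum_{C'}y^{N(C)\setminus N(C')}[C',Y\setminus k]\Big),
\label{dF}
\end{equation}
with $C'$ as in (\ref{dP}). This map preserves the $\Z^V$-degree, and it becomes
(\ref{dP}) when all $y_i$ are set to $1$.

\begin{theorem}
With the augmentation $[C,\emptyset]\mapsto g_C$, the pair $(F,\partial)$ is a
$\Z^V$-graded free resolution of $M$.
\label{res}
\end{theorem}

\noindent\textbf{Proof}.
By (\ref{rel}), the augmentation vanishes on $\partial F_1$.

Let us show that $\partial^2=0$. By homogeneity we may set all $y_i$ to $1$. Fix
$[C,Y]$ and distinct $k,m\in Y$, and put $Z:=Y\setminus\{k,m\}$. For a connected
set $B$, let $\langle B\rangle:=[B,Z]$ if $Z\subset B$, and $\langle B\rangle:=0$
otherwise. Each component of $G[C\setminus\{k,m\}]$ is adjacent to $k$ only, to
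$m$ only, or to both. Call these three families $\mathcal B_k$, $\mathcal B_m$
and $\mathcal B$. Let $C_k$ be the component of $G[C\setminus m]$ containing $k$,
and $C_m$ the component of $G[C\setminus k]$ containing $m$.

The components of $G[C\setminus m]$ are $C_k$ and the members of $\mathcal B_m$.
Those of $G[C_m\setminus m]$ are the members of $\mathcal B_m\cup\mathcal B$.
Hence the part of $\partial^2[C,Y]$ obtained by removing first $k$ and then $m$
is $\epsilon(k,Y)\epsilon(m,Y\setminus k)$ times
\begin{align*}
&\Big(\langle C\rangle-\langle C_k\rangle-\sum_{B\in\mathcal B_m}\langle
B\rangle\Big)-\Big(\langle C_m\rangle-\sum_{B\in\mathcal B_m\cup\mathcal B}
\langle B\rangle\Big)\\
&\qquad=\langle C\rangle-\langle C_k\rangle-\langle C_m\rangle+
\sum_{B\in\mathcal B}\langle B\rangle.
\end{align*}
This expression is symmetric in $k$ and $m$, while the sign is antisymmetric. So
$\partial^2=0$.

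To prove exactness, let $F^{(r)}$ be the subcomplex generated by the $[C,Y]$ with
$|C|\le r$. A connected set $C$ is a component of $G-U$ if and only if
$N(C)\subset U\subset V\setminus C$. So the basis in Proposition \ref{M} (2)
consists of the elements $y^bg_C$ with $C$ connected and
$C\cap\supp b=\emptyset$. Let $M^{(r)}$ be the span of those with $|C|\le r$. By
(\ref{rel}) it is a submodule, and
$$
M^{(r)}/M^{(r-1)}=\bigoplus_{|C|=r}\big(R/(y_k\mid k\in C)\big)\,g_C.
$$
By (\ref{dF}), $F^{(r)}/F^{(r-1)}$ is the direct sum, over the same sets $C$, of
the Koszul complexes on $(y_k)_{k\in C}$. So it resolves $M^{(r)}/M^{(r-1)}$.
Induction on $r$ shows that $F^{(r)}$ resolves $M^{(r)}$, and we take
$r=\ell$.\owari
\medskip

The resolution is not minimal. The next lemma describes its constant part. Let
$F(U)$ be the part of $F\otimes_R\K$ of degree $\one_U$.

\begin{lemma}
Let $U\neq\emptyset$. The complex $F(U)$ has the following basis: the full
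components of $G-U$ in homological degree zero, and the connected dominating sets
$Y$ of $G_U$ in homological degree $|Y|$. If $|Y|\ge2$, then
$$
\partial Y=-\sum_k\epsilon(k,Y)\,(Y\setminus k),
$$
summed over the $k\in Y$ for which $Y\setminus k$ is connected and dominating in
$G_U$. If $|Y|=1$, then $-\partial Y$ is the sum of all full components.
\label{strand}
\end{lemma}

\noindent\textbf{Proof}.
The basis of $F(U)$ consists of the $[C,Y]$ with $C$ connected, $Y=C\cap U$ and
$N(C)=U\setminus Y$. For $Y=\emptyset$ this says that $C$ is a full component.

For $\emptyset\neq Y\subset U$, let $C_Y$ be the union of $Y$ and all components
of $G-U$ adjacent to $Y$. Assume that $[C,Y]$ is a basis element. Since
$N(C)\subset U$, the set $C$ contains every component of $G-U$ which meets $C$ or
is adjacent to $C$. Since $C$ is connected, each component it contains is
adjacent to $Y$. So $C=C_Y$. By the definition of the torso, $C_Y$ is connected
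in $G$ if and only if $Y$ is connected in $G_U$. Likewise $N(C_Y)=U\setminus Y$
if and only if $Y$ is dominating in $G_U$. This gives the basis.

Modulo the variables, $\partial[C_Y,Y]$ is the sum of the terms
$-\epsilon(k,Y)[C',Y\setminus k]$ such that $C'$ is a component of
$G[C_Y\setminus k]$ and $[C',Y\setminus k]$ is a basis element of $F(U)$.
Conversely, let $[C',Y\setminus k]$ be any basis element of $F(U)$. Then
$C'\subset C_Y\setminus k$, because $C'$ is either $C_{Y\setminus k}$ or a full
component, and the latter is adjacent to $k$. Also
$N(C')=U\setminus(Y\setminus k)$ is disjoint from $C_Y\setminus k$. So $C'$ is a
component of $G[C_Y\setminus k]$, and the term does occur.\owari

\section{Proof of main results}

\noindent\textbf{Proof of Theorem \ref{betti}}.
(1) By Theorem \ref{res}, the Betti numbers lie in the degrees $\one_U$, and
$\beta_{i,U}=\dim H_i(F(U))$. The complex $F(\emptyset)$ is spanned by the
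$[C,\emptyset]$ with $C$ a component of $G$.

Let $U\neq\emptyset$. By Lemmas \ref{sigma} (1) and \ref{strand}, the quotient
$F(U)_{\ge1}$ of $F(U)$ by its part of homological degree zero is, up to sign and
a shift by one, the chain complex of the full simplex on $U$ relative to
$\Sigma(G_U)$. Since the simplex is acyclic,
$$
H_i(F(U)_{\ge1})\simeq\Ht_{i-2}(\Sigma(G_U)).
$$
This proves the case $f(U)=0$. If $f(U)\ge1$, then $G_U$ is complete. So the only
homology of $F(U)_{\ge1}$ is $H_1=\K$, spanned by the class of any one-element
set. Its boundary in $F(U)_0=\K^{f(U)}$ is not zero. Hence $H_0(F(U))$ has
dimension $f(U)-1$, and the other homology vanishes.

(2) The complex $F\otimes_RT$ resolves $D(\A_G)$ by free $T$-modules, which are
also free over $S$. So $\Tor^S(D(\A_G),\K)$ is the homology of
$$
F\otimes_RT/(x_1,\ldots,x_\ell)=F\otimes_R\K[t],
$$
where every $y_i$ acts as $t$. In degree $j$ this complex has the basis
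$t^{j-|N(C)|-|Y|}[C,Y]$ with $|N(C)|+|Y|\le j$, and its differential is
(\ref{dP}).\owari
\medskip

Theorem \ref{main} follows from the following multigraded statement.

\begin{prop}
Let $a\in\Z^V$ and $W:=\{k\mid a_k<0\}$. If $W\neq\emptyset$ and $a_k=-1$ for all
$k\in W$, then
$$
\dim\Ext^i_R(M,R)_a=\dim\Ht_{i-2}(\Sigma(G[W])).
$$
Otherwise $\Ext^i_R(M,R)_a=0$.
\label{ext}
\end{prop}

\noindent\textbf{Proof}.
A basis element $e$ of $F$ of degree $\one_U$ contributes to $\Hom_R(F,R)_a$ the
vector $y^{a+\one_U}e^*$ if $a+\one_U\ge0$, and nothing otherwise. So this
complex is zero if some $a_k\le-2$. Assume that $a_k=-1$ for all $k\in W$. Then
the contributing elements are those with $U\supset W$. The differential is the
transpose of (\ref{dP}), restricted to these elements.

On any $\Z^V$-graded $R$-module, $y_k-1$ is a non-zero-divisor. Hence setting
$y_k=1$ is an exact functor on such modules. It kills $R/(y_k)$ and
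$R/(y_k,y_j)$, so by (\ref{defM}) it sends $M_G$ to $M_{G-k}$. Apply this for
each $k\notin W$ in turn. Then $F$ becomes a $\Z^W$-graded free resolution $F'$
of $M_{G[W]}$ over $R':=\K[y_k\mid k\in W]$, in which $e$ has degree
$\one_{U\cap W}$.

The basis elements of $F'$ of degree $\one_W$ are those with $U\supset W$.
Therefore $\Hom_R(F,R)_a$ is the $\K$-dual of $(F'\otimes_{R'}\K)_{\one_W}$, and
$$
\dim\Ext^i_R(M,R)_a=\dim\Tor_i^{R'}(M_{G[W]},\K)_{\one_W}.
$$
If $W=\emptyset$, then $M_{G[W]}=0$. Otherwise apply Theorem \ref{betti} (1) to
the graph $G[W]$ and its whole vertex set. There $f(W)=0$, and the torso is
$G[W]$ itself.\owari
\medskip

\noindent\textbf{Proof of Theorem \ref{main}}.
By Proposition \ref{ext}, the Hilbert series of $\Ext^{j+1}_R(M,R)$ is
$$
\sum_{W\neq\emptyset}\dim\Ht_{j-1}(\Sigma(G[W]))\,
\frac{s^{-|W|}}{(1-s)^{\ell-|W|}}.
$$
By Proposition \ref{M} (3), that of $\Ext^j_S(D(\A_G),S)$ is obtained by
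multiplying by $s/(1-s)$. Finally, $\pd\A_G$ is the largest $j$ for which this
module is not zero.\owari
\medskip

\noindent\textbf{Proof of Theorem \ref{field}}.
Let $W=X\sqcup\F$ be a non-empty vertex set of $G_\Gamma$, where $X$ consists of
vertices and $\F$ of facets of $\Gamma$. Both $X$ and $\F$ are cliques. So for
$\alpha\subset X$ and $\Phi\subset\F$, the set $\alpha\sqcup\Phi$ is disconnected
if and only if both parts are non-empty and $\alpha\subset\sigma$ for all
$\sigma\in\Phi$.

The faces of $\Sigma:=\Sigma(G_\Gamma[W])$ with $\Phi=\emptyset$ form the
subcomplex
$$
\Gamma_W:=\{\emptyset\}\cup\{\alpha\subset X\mid\alpha\subset\sigma
\text{ for some }\sigma\in\F\}
$$
of $\Gamma$. For $\Phi\neq\emptyset$, put
$X_\Phi:=X\cap\bigcap_{\sigma\in\Phi}\sigma$. Then $\alpha\sqcup\Phi$ is a face
if and only if $X_\Phi\neq\emptyset$ and $\alpha\subset X_\Phi$. Filter the chain
complex of the pair $(\Sigma,\Gamma_W)$ by $|\Phi|$. The graded pieces are sums
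of augmented chain complexes of the non-empty simplices $X_\Phi$, so they are
acyclic. Hence
$$
\Ht_*(\Sigma)\simeq\Ht_*(\Gamma_W).
$$
(This is a form of Dowker's argument \cite{Dow}.)

Now $\Ht_j(\Gamma_W)=0$ for $j>k$, and $\Ht_k(\Gamma_W)\subset\Ht_k(\Gamma)$,
with equality if $W$ is the whole vertex set. If $X$ is the vertex set of a facet
$\sigma$ and $\F$ consists of all other facets, then $\Gamma_W$ is the boundary
of $\sigma$ by our assumption on $\Gamma$. So $\Ht_{k-1}(\Gamma_W)\neq0$ for this
$W$. Theorem \ref{main} gives the value of $\pd\A_{G_\Gamma}$.

For (1), triangulate a disk whose boundary is wrapped $p$ times around a circle,
and let $\Gamma$ be its $(k-2)$-fold suspension. It satisfies the assumption, and
$\Ht_k(\Gamma)\neq0$ exactly in characteristic $p$.

For (2), we have $\Ht_k(\Gamma)\neq0$, and every non-zero $k$-cycle involves all
facets. If $W$ is a proper subset, then $\Gamma_W$ misses a facet, so
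$\Ht_k(\Gamma_W)=0$. By Theorem \ref{main}, all proper induced subgraphs have
projective dimension at most $k$.\owari
\medskip

Let us see some examples. The first one recovers the obstructions in Theorem
\ref{known}.

\begin{example}
Let $G$ be the cycle of length $n\ge4$. Its connected dominating sets are the
complements of $\emptyset$, of a vertex and of an edge. So the Alexander dual of
$\Sigma(G)$ is the $n$-gon, and $\Ht_{n-4}(\Sigma(G))=\K$. Hence a graph with an
induced $n$-cycle has projective dimension at least $n-3$, as shown in \cite{KS}.

Next let $G$ be the complement of the cycle of length $n\ge5$. The facets of
$\Sigma(G)$ are the triangles $\{i-1,i,i+1\}$, with indices modulo $n$. Each has
the free edge $\{i-1,i+1\}$, so $\Sigma(G)$ collapses to a circle. Hence a graph
containing $G$ as an induced subgraph has projective dimension at least two.
\label{holes}
\end{example}

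\begin{example}
Let $\Gamma$ be the triangulation of the real projective plane with $6$ vertices
and $10$ triangles. Then $G_\Gamma$ has $16$ vertices. Its arrangement has
projective dimension $3$ in characteristic two, and $2$ otherwise.
\end{example}

\begin{example}
Let $G$ be the complete bipartite graph with parts $A$ and $B$, where
$|A|,|B|\ge2$. By Theorem \ref{betti} (1), the non-zero Betti numbers of $M_G$
are
\begin{align*}
&\beta_{0,\emptyset}=1,\qquad\beta_{0,A}=|B|-1,\qquad\beta_{0,B}=|A|-1,\\
&\beta_{1,A\cup\{b\}}=\beta_{1,B\cup\{a\}}=1\quad(a\in A,\ b\in B),\qquad
\beta_{2,V}=1.
\end{align*}
So $\pd_RM_G=2$, and $\pd\A_G=1$. The product type consists of the pairs in $A$
and the pairs in $B$. By Theorem \ref{SPOG}, $\A_G$ is SPOG exactly when one of
the parts has two vertices.
\end{example}

\section{The class of projective dimension one}

By Proposition \ref{M} (3), we have $\pd\A_G=\pd_RM_G-1$. We first check that
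Theorem \ref{known} (2) holds over every field. The induction on two-pairs is the
one of \cite{AKMM}.

\begin{prop}
Over any field, $\pd\A_G\le1$ if and only if $G$ is weakly chordal.
\label{wc}
\end{prop}

\noindent\textbf{Proof}.
Necessity follows from Example \ref{holes}. Let $G$ be weakly chordal. We prove
$\pd_RM_G\le2$ by induction on the number of non-edges. If $G$ is complete, then
$M_G\simeq R/(y^V)$. Otherwise take a two-pair $\{a,b\}$ by Theorem
\ref{twopair}, and let $Z$ be the set of common neighbors of $a$ and $b$.

For $U\subset V\setminus\{a,b\}$, the vertices $a$ and $b$ lie in different
components of $G-U$ if and only if $Z\subset U$. By Proposition \ref{M} (2), the
map $(f_i)\mapsto f_a-f_b$ gives an exact sequence
$$
0\rightarrow M_{G+ab}\rightarrow M_G\rightarrow y^Z\cdot R/(y_a,y_b)
\rightarrow0.
$$
The last module has projective dimension two, and $G+ab$ is weakly chordal. This
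completes the induction.\owari

\begin{lemma}
Assume that $G$ has no induced cycle of length at least five. Then every induced
$4$-cycle of a torso $G_W$ is an induced $4$-cycle of $G$.
\label{lift}
\end{lemma}

\noindent\textbf{Proof}.
Let $uv$ be an edge of the $4$-cycle which is not an edge of $G$. Then
$u,v\in N(B)$ for a component $B$ of $G-W$. Since $N(B)$ is a clique of $G_W$, it
contains no other vertex of the $4$-cycle. In particular, different edges use
different components. Replace each such edge $uv$ by a shortest path from $u$ to
$v$ through $B$. The result is an induced cycle of $G$. Its length is at least
five unless no edge was replaced.\owari
\medskip

Put $E:=\Ext^2_R(M,R)$. By Proposition \ref{ext} and Lemma \ref{sigma} (2),
\begin{equation}
\dim E_{-\one_W}=\max\{\kappa(G[W])-1,0\}.
\label{dimE}
\end{equation}
Note that two non-edges lying in different components of the complement of a
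graph cross in that graph.

\begin{prop}
Let $G$ be weakly chordal. Then $E$ is a non-zero cyclic module if and only if
$G$ has a product type $(\mathcal P,\mathcal Q)$. In that case $E$ is a shift of
$R/I$ for a monomial ideal $I$, and $y_v\in I$ if and only if $v$ lies in all
members of $\mathcal P$ or in all members of $\mathcal Q$.
\label{cyclic}
\end{prop}

\noindent\textbf{Proof}.
By Proposition \ref{wc}, $\pd_RM\le2$. So $E$ has exactly $\beta_{2,W}$ minimal
generators of degree $-\one_W$ for each $W$, and no others.

Assume first that $E$ is generated by one non-zero element, of degree $-\one_U$.
Then $E$ is a shift of $R/I$ for a monomial ideal $I$. Thus
$\dim E_{-\one_W}\le1$ for all $W$, and $E_{-\one_W}=0$ unless $W\subset U$. By
(\ref{dimE}), $\kappa(G[U])=2$. Let $\mathcal P$ and $\mathcal Q$ be the edge
sets of the two non-trivial components of the complement of $G[U]$. Every member
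of $\mathcal P$ crosses every member of $\mathcal Q$.

Let $e,e'$ be any crossing pair. Then $\kappa(G[e\cup e'])=2$, so
$e\cup e'\subset U$ and $e,e'\in\mathcal P\cup\mathcal Q$. If both were in
$\mathcal P$, then $\kappa(G[e\cup e'\cup e''])=3$ for $e''\in\mathcal Q$, which
is impossible by (\ref{dimE}). The same holds for $\mathcal Q$. Hence $G$ has the
product type $(\mathcal P,\mathcal Q)$. This type is determined by $G$ up to
order.

By Proposition \ref{ext}, $y_v\in I$ if and only if
$\kappa(G[U\setminus\{v\}])\le1$. This holds if and only if $U\setminus\{v\}$
contains no member of $\mathcal P$ or no member of $\mathcal Q$. This proves the
last assertion.

Conversely, assume that $G$ has a product type $(\mathcal P,\mathcal Q)$. Then
$E\neq0$ by (\ref{dimE}). Let $V_{\mathcal P}$ and $V_{\mathcal Q}$ be the unions
of the members of $\mathcal P$ and of $\mathcal Q$. Every vertex of
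$V_{\mathcal P}$ is adjacent to every vertex of $V_{\mathcal Q}$. Let $U$ consist
of $V_{\mathcal P}\cup V_{\mathcal Q}$ and the vertices adjacent to all of
$V_{\mathcal P}\cup V_{\mathcal Q}$. It suffices to show that
$\beta_{2,W}\neq0$ implies $W=U$ and $\beta_{2,W}=1$.

Let $\beta_{2,W}\neq0$. By Theorem \ref{betti} (1) and Lemma \ref{sigma} (2), we
have $\beta_{2,W}=\kappa(G_W)-1$, so $\kappa(G_W)\ge2$. Since
$E_{-\one_W}\neq0$, also $\kappa(G[W])\ge2$. Let $G'$ be either $G_W$ or $G[W]$.
By Lemma \ref{lift}, two non-edges in different components of the complement of
$G'$ cross in $G$. So one lies in $\mathcal P$ and the other in $\mathcal Q$. It
follows that $\kappa(G')=2$, and that the edges of one component lie in
$\mathcal P$ and those of the other in $\mathcal Q$. In particular
$\beta_{2,W}=1$.

Take non-edges $e\in\mathcal P$ and $e'\in\mathcal Q$ of $G_W$. A vertex of
$U\setminus W$ would be adjacent to both ends of $e$ or of $e'$, making that pair
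an edge of $G_W$. So $U\subset W$. On the other hand, all non-edges of $G[W]$ lie
in $\mathcal P\cup\mathcal Q$. So a vertex of $W$ outside
$V_{\mathcal P}\cup V_{\mathcal Q}$ is adjacent to all other vertices of $W$, and
thus belongs to $U$. Hence $W=U$.\owari
\medskip

\noindent\textbf{Proof of Theorem \ref{SPOG}}.
Both conditions imply that $G$ is weakly chordal. For (1) this is Proposition
\ref{wc}. Under (2), all induced $4$-cycles of $G$ have a common vertex. The
complement of a cycle of length at least six contains an induced $4$-cycle
avoiding any given vertex, and the complement of a $5$-cycle is a $5$-cycle. So
$G$ contains none of these as an induced subgraph.

Thus we may assume that $G$ is weakly chordal, so that $\pd\A_G\le1$. Dualizing
the minimal free resolution, we see that $\A_G$ is SPOG if and only if
$\Ext^1_S(D(\A_G),S)$ is a non-zero cyclic $S$-module whose annihilator contains
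a non-zero linear form. By Proposition \ref{M} (3), this module is a shift of
$E\otimes_RT$. If it is cyclic over $S$, then it is cyclic over $T$, and so $E$
is cyclic over $R$.

By Proposition \ref{cyclic}, we may therefore assume that $G$ has a product type
$(\mathcal P,\mathcal Q)$, and that the module is a shift of $T/IT$. Reducing
modulo $(x_1,\ldots,x_\ell)$ sends every $y_v$ to $t$. So $T/IT$ is cyclic over
$S$ if and only if $I$ contains a variable. The linear forms of $S$ which
annihilate it are the sums
$$
\sum_{y_v\in I}c_vy_v\qquad\text{with}\quad\sum c_v=0.
$$
Hence $\A_G$ is SPOG if and only if $I$ contains two different variables.

By Proposition \ref{cyclic}, this means that there are two vertices, each lying
in all members of $\mathcal P$ or in all members of $\mathcal Q$. If they do so
for the same set, then that set has only one element. Otherwise both sets are
stars. Conversely, each of these cases provides two such vertices.\owari

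\begin{example}
Let $G$ be the complement of two disjoint paths with three vertices each. Its
product type consists of two stars with two elements each, so $\A_G$ is SPOG. Its
four induced $4$-cycles have no common diagonal, so adding one edge never makes
$G$ chordal. Thus $\A_G$ is not obtained by deleting a hyperplane from a free
graphic arrangement, which is the source of SPOG arrangements in \cite{A1}.
\end{example}

Our method uses the action of $t$, which is special to type $A$.

\begin{problem}
Find an analogue of Theorem \ref{main} for the subarrangements of the Weyl
arrangements of types $B$ and $D$.
\end{problem}

\end{document}
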